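\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\epsilon}
\newcommand{\ff}{\varphi}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{A short proof of Schlenk's theorem on small sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlenk showed that arbitrarily little energy suffices to deform the unit
ball, or any partially bounded set, inside the unit symplectic cylinder
until all its planar sections have arbitrarily small area. We prove this
with one explicit Hamiltonian, whose flow can be read off from two
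conserved quantities. In a separate section we answer a question of
Schlenk on the open ball.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $n\ge2$, and let $\omega_0=\sum_i dx_i\wedge dy_i$ be the usual
symplectic form on $\RR^{2n}$. Write $B^{2n}(\pi r^2)$ for the closed ball
of radius $r$ about the origin, and put
$Z^{2n}(a)=B^2(a)\times\RR^{2n-2}$. By a symplectic embedding of a subset
of $\RR^{2n}$ we mean the restriction of one defined on an open
neighbourhood. The \emph{sections} of a set $M\subset\RR^{2n}$ are the
planar sets
\[
M_z=\{w\in\RR^2\mid (w,z)\in M\},\qquad z\in\RR^{2n-2}.
\]
We measure a bounded set $T\subset\RR^2$ in two ways: by its outer
Lebesgue measure $\mu(T)$, and by $\hat\mu(T)=\mu(\widehat T)$. Here the
\emph{hull} $\widehat T$ is the complement of the unbounded component of
$\RR^2\setminus\overline T$.

By Gromov's Nonsqueezing Theorem \cite{G}, the projection of a symplectic
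image of $B^{2n}(a)$ to the first coordinate plane has area at least $a$.
McDuff \cite[Section 3]{M} asked whether an image lying in $Z^{2n}(\pi)$
must also have a large section when $a$ is close to $\pi$. Schlenk
\cite{S1} showed that it need not. Taking up a suggestion of Polterovich,
he showed moreover that the sections can be made small at almost no cost
in energy.

For a smooth function $H\colon\RR^{2n}\to\RR$ define $X_H$ by
$\omega_0(X_H,\cdot)=dH$, and put $\|H\|=\sup H-\inf H$. If $X_H$ is
complete, $\phi_H^t$ is its flow and $\phi_H=\phi_H^1$.

\begin{theorem}[{\cite[Theorem 1.2]{S1}}]\label{t:ball}
Let $0<a\le\pi$ and $\ee>0$. There is a smooth function $H$ with compact
support in $Z^{2n}(\pi)$ and $\|H\|\le\ee$ such that every section $T$ of
$\phi_H(B^{2n}(a))$ satisfies
\begin{itemize}
\item[(i)] $\mu(T)\le\ee$;
\item[(ii)] $\hat\mu(T)\le\ee$, provided that $a<\pi$.
\end{itemize}
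\end{theorem}

\noindent
The purpose of this note is to give a short proof of this theorem in its
general form, Theorem~\ref{t:main} below. We shall see that one can take
\[
H=\ee\,\bigl(\sin(Nx_2+f(x_1,y_1))-\sin Nx_2\bigr),
\]
cut off far away if compact support is required. Here $N$ is large, and
$f$ is the coordinate $x_1$, cut off near the unit circle.

\section{Results}

\noindent
For $S\subset Z^{2n}(\pi)$ let
\[
\sigma(S)=\inf_\ff\,\sup_z\,\mu\bigl(\ff(S)_z\bigr),\qquad
\hat\sigma(S)=\inf_\ff\,\sup_z\,\hat\mu\bigl(\ff(S)_z\bigr),
\]
the infima being over the symplectic embeddings
$\ff\colon S\to Z^{2n}(\pi)$.

\begin{theorem}[{\cite[Theorem 2.1]{S1}}]\label{t:emb}
Let $S\subset Z^{2n}(\pi)$. Then
\begin{itemize}
\item[(i)] $\sigma(S)=0$;
\item[(ii)] $\hat\sigma(S)=0$, provided that $S\subset Z^{2n}(a)$ with $a<\pi$.
\end{itemize}
\end{theorem}

\noindent
Let $\ch(2n)$ consist of the bounded smooth functions
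$H\colon\RR^{2n}\to\RR$ with $\supp H\subset Z^{2n}(\pi)$ and $X_H$
complete, and let $\ch_c(2n)$ consist of those with compact support. Put
\begin{align*}
\sigma_H(S)&=\inf_H\Bigl\{\sup_z\,\mu\bigl(\phi_H(S)_z\bigr)+\|H\|\Bigr\},\\
\hat\sigma_H(S)&=\inf_H\Bigl\{\sup_z\,\hat\mu\bigl(\phi_H(S)_z\bigr)+\|H\|\Bigr\}.
\end{align*}
The infima are over $\ch_c(2n)$ for bounded $S$, and over $\ch(2n)$
otherwise.

\begin{definition}
We call $S\subset Z^{2n}(\pi)$ \emph{partially bounded} if $x_i(S)$ or
$y_i(S)$ is bounded for some $i\ge2$.
\end{definition}

\noindent
The main theorem of \cite{S1} reads as follows. Theorem~\ref{t:ball} is
the case $S=B^{2n}(a)$.

\begin{theorem}[{\cite[Theorem 2.4]{S1}}]\label{t:main}
Let $S\subset Z^{2n}(\pi)$ be partially bounded. Then
\begin{itemize}
\item[(i)] $\sigma_H(S)=0$;
\item[(ii)] $\hat\sigma_H(S)=0$, provided that $S\subset Z^{2n}(a)$ with $a<\pi$.
\end{itemize}
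\end{theorem}

\noindent
Both Schlenk's proof and ours rest on lifting: a Hamiltonian
$-x_2F(x_1,y_1)$ raises $y_2$ by $F$. This device goes back to the folding
construction of Lalonde and McDuff \cite{LM}; see also
\cite[Section 8.4]{S2}. Schlenk replaces the disc by a rectangle, cuts it
into thin strips and lifts these to different heights. To save energy he
also cuts the $x_2$-axis into short intervals, and he staggers their ends
from strip to strip. On each of the resulting boxes he conjugates a small
Hamiltonian by a second flow, whose trajectories must then be followed
through the cut-off regions \cite[Section 4]{S1}.

We retain his two ideas of periodicity in $x_2$ and of staggering. The new
point is that the single expression $\sin(Nx_2+f)$ realizes both, while
$x_2$ and $f$ remain constants of motion. Subdivisions, conjugation and
case distinctions are then not needed, and the disc can stay round.

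Lifting by a linear function instead of a step function was used by
Ziltener \cite{Z}, who combined a linear shear with wrapping to embed cubes
with sections of optimal area. That work does not consider energy. It also
addresses \cite[Question 2.2]{S1}, which asks whether
$\hat\sigma(\Int B^{2n}(\pi))=\pi$, and gives a negative answer to the
variant in which hulls are formed without taking closures. Our way of
treating hulls settles the question as posed.

\begin{theorem}\label{t:open}
$\hat\sigma(S)=0$ for every $S\subset\Int Z^{2n}(\pi)$.
\end{theorem}

\noindent
The open cylinder cannot be replaced by the closed one, because
$\hat\sigma(B^{2n}(\pi))=\pi$ by a result of Lalonde and McDuff; see
\cite[Proposition 6]{Z}.

Section~\ref{s:main} contains the complete proofs of Theorems~\ref{t:emb}
and~\ref{t:main}. Theorem~\ref{t:open} plays no role in them and is proved
in Section~\ref{s:open}.

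\section{Proof of Theorems \ref{t:emb} and \ref{t:main}}\label{s:main}

\noindent
Call a subset of $\RR^2$ \emph{full} if it is compact and its complement
is connected. Homeomorphisms of $\RR^2$ take full sets to full sets.
Furthermore,
\begin{equation}\label{e:full}
\hat\mu(T)\le\mu(C)\qquad\text{if $T\subset C$ and $C$ is full.}
\end{equation}
Indeed, $\RR^2\setminus C$ is connected, unbounded and disjoint from
$\overline T$, so $\widehat T\subset C$.

We first work in $\RR^4$, with coordinates $(w,x,y)$, where $w=(u,v)$, and
with the form $du\wedge dv+dx\wedge dy$.

\begin{proposition}\label{p:main}
Let $0<a<\pi$ and $b,\ee>0$. There is $H\in\ch(4)$ with $|H|\le\ee$ such
that
\begin{itemize}
\item[(i)] the sections of
$\phi_H\bigl(B^2(\pi)\times\RR\times[-b,b]\bigr)$ have area at most
$\ee+\pi-a$;
\item[(ii)] the sections of
$\phi_H\bigl(B^2(a)\times\RR\times[-b,b]\bigr)$ are full and have area at
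most $\ee$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a smooth function $f\colon\RR^2\to[-1,1]$, supported in
$\Int B^2(\pi)$, with $f(u,v)=u$ on $B^2(a)$. Put $N=16\pi^2b/\ee^3$ and
\[
H(w,x,y)=\ee\,\bigl(\sin(Nx+f(w))-\sin Nx\bigr).
\]
Then $|H|\le\ee|f|$, so $|H|\le\ee$ and $\supp H\subset Z^4(\pi)$.
Hamilton's equations are
\begin{gather*}
\dot w=\ee\cos(Nx+f(w))\,X_f(w),\qquad \dot x=0,\\
\dot y=\ee N\bigl(\cos Nx-\cos(Nx+f(w))\bigr).
\end{gather*}
Along a solution $x$ and $f(w)$ are constant, and hence so is $\dot y$.
Thus $X_H$ is complete, and
\begin{equation}\label{e:flow}
\phi_H(w,x,y)=
\Bigl(\psi_x(w),\;x,\;y+\ee N\bigl(\cos Nx-\cos(Nx+f(w))\bigr)\Bigr).
\end{equation}
Here $\psi_x$ is the time-one map of the compactly supported Hamiltonian
$w\mapsto H(w,x,0)$, so it is an area preserving diffeomorphism of
$\RR^2$.

Fix $(x,y)$, and set $c=\cos Nx-y/(\ee N)$ and
$\delta=b/(\ee N)=\ee^2/(4\pi)^2$. By \eqref{e:flow}, the section over
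$(x,y)$ in (ii) is $\psi_x(C)$, where
\[
C=\bigl\{(u,v)\in B^2(a)\;\big|\;|\cos(Nx+u)-c|\le\delta\bigr\},
\]
and the section in (i) lies in
$\psi_x\bigl(C\cup(B^2(\pi)\setminus B^2(a))\bigr)$. It remains to show
that $C$ is full and that $\mu(C)\le\ee$.

The compact set $C$ is the intersection of $B^2(a)$ with a union of
vertical lines. Any point of $B^2(a)\setminus C$ is therefore joined to the
exterior of $B^2(a)$ by a vertical line that misses $C$. So $C$ is full.

For $|u|\le1$ the number $Nx+u$ stays in the union of two intervals of the
form $[k\pi,(k+1)\pi]$, $k\in\mathbb Z$. If $s$ and $t$ lie in one such
interval, their midpoint is at distance at least $|s-t|/2$ from its ends,
whence
\[
|\cos s-\cos t|=2\,\Bigl|\sin\frac{s+t}2\,\sin\frac{s-t}2\Bigr|
\ge2\sin^2\frac{s-t}2\ge\frac2{\pi^2}(s-t)^2 .
\]
If both cosines are within $\delta$ of $c$, this gives
$|s-t|\le\pi\sqrt\delta=\ee/4$. Hence $C$ is covered by two rectangles of
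width $\ee/4$ and height $2$, and $\mu(C)\le\ee$.
\end{proof}

\medskip\noindent
\textbf{End of the proof of Theorem \ref{t:emb}.}
Choose a diffeomorphism $h\colon\RR\to(0,1)$ with $0<h'\le1$. As in
\cite{S1}, we use the symplectomorphism
\begin{equation}\label{e:beta}
\beta\colon\RR^2\to\RR\times(0,1),\qquad
\beta(x,y)=\bigl(x/h'(y),\,h(y)\bigr).
\end{equation}
Take $H$ from Proposition~\ref{p:main} with $b=1$. The symplectic
embedding $(\phi_H\circ(\id_2\times\beta))\times\id_{2n-4}$ of $\RR^{2n}$
maps $Z^{2n}(\pi)$ into itself. It shows that $\sigma(S)\le\ee+\pi-a$ and,
by \eqref{e:full}, that $\hat\sigma(S)\le\ee$ if $S\subset Z^{2n}(a)$. Let
$\ee\to0$, and for (i) also let $a\to\pi$. \qed

\medskip\noindent
\textbf{End of the proof of Theorem \ref{t:main}.}
A linear symplectic change of the coordinates $x_2,y_2,\dots,x_n,y_n$
affects neither $\sigma_H$ nor $\hat\sigma_H$. So we may assume that
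$|y_2|\le b$ on $S$ for some $b>0$. Take $H$ from
Proposition~\ref{p:main}, and view it as a function on $\RR^{2n}$ that
does not depend on the last $2n-4$ coordinates. Then $H\in\ch(2n)$.

If $S$ is bounded, multiply $H$ by a compactly supported smooth function
$\RR^{2n}\to[0,1]$ that equals $1$ near the compact set
$\bigcup_{0\le t\le1}\phi_H^t(\overline S)$. This puts $H$ into
$\ch_c(2n)$, keeps the bound $|H|\le\ee$, and does not change $\phi_H$ on
$S$.

In either case $\|H\|\le2\ee$. Proposition~\ref{p:main} and \eqref{e:full}
now give
\[
\sigma_H(S)\le3\ee+\pi-a,\qquad\text{and}\qquad
\hat\sigma_H(S)\le3\ee\quad\text{if }S\subset Z^{2n}(a).
\]
Again let $\ee\to0$, and for (i) also let $a\to\pi$. \qed

\section{Proof of Theorem \ref{t:open}}\label{s:open}

\noindent
Let $\Delta=\Int B^2(\pi)$. Taking products with the identity and
restricting, we see that it is enough to treat
$S=\Delta\times\RR^2\subset\RR^4$. We first move each section away from
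$\partial\Delta$, and then shear as before.

\medskip\noindent
\textbf{Step 1. Moving the sections away from the boundary.}
Put $g(w)=1/(1-|w|^2)$ for $w\in\Delta$, and let $h$ and $\beta$ be as in
\eqref{e:beta}. The map $\id_2\times\beta$ embeds $S$ into
$S\cap\{y>0\}$. The flow of the Hamiltonian $-xg(w)$ on $S$ preserves $x$
and $g$ and satisfies $\dot y=g(w)$. It is thus complete, and its time-one
map takes $S\cap\{y>0\}$ to $S\cap\{y>g(w)\}$. Finally, the symplectic
embedding $(w,x,y)\mapsto(w,h(x),y/h'(x))$ does not decrease positive
values of $y$. The composite of these three maps embeds $S$ into
\[
W=\{(w,x,y)\in S\mid 0\le x\le1,\ g(w)\le y\}.
\]

\medskip\noindent
\textbf{Step 2. Shearing.}
Let $\rho\colon\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and
to $0$ on $[1,\infty)$. For $N>0$ put
\[
G_y(w)=Nu\,\rho(g(w)-y)\quad\text{for }w\in\Delta,
\]
and $G_y=0$ outside $\Delta$. For $y$ in a bounded interval these
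functions are supported in a fixed compact subset of $\Delta$. With $y$ as
time, they therefore generate area preserving diffeomorphisms $\chi_y$ of
$\RR^2$, $y\in\RR$, with $\chi_0=\id$ and $\chi_y(\Delta)=\Delta$. We use
the standard suspension of this isotopy,
\[
\Psi(w,x,y)=\bigl(\chi_y(w),\;x+K(w,y),\;y\bigr),\qquad
K(w,y)=G_y(\chi_y(w)).
\]
It is a diffeomorphism of $\RR^4$ that preserves $S$. It is symplectic,
since
\begin{align*}
\Psi^*(du\wedge dv)&=du\wedge dv+dy\wedge dK,\\
\Psi^*(dx\wedge dy)&=dx\wedge dy+dK\wedge dy.
\end{align*}
As $G_y(w)=Nu$ whenever $g(w)\le y$, the section of $\Psi^{-1}(W)$ over
$(x,y)$ is $\chi_y^{-1}(C)$, where
\[
C=\{w\in\Delta\mid g(w)\le y,\ 0\le x+Nu\le1\}.
\]
This set is compact and convex, hence full, and its area is at most $2/N$.
Composing the embedding of Step~1 with $\Psi^{-1}$ and using
\eqref{e:full}, we obtain $\hat\sigma(S)\le2/N$ for every $N>0$. \qed

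\end{document}
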